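# Univalence and Rezk Completion for Weak Double Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A double category records two classes of morphisms between the same objects, together with squares that relate them. In univalent foundations, one wants identifications of such structures to be the same as equivalences. Van der Weide, Rasekh, Ahrens, and North obtained this when vertical composition is strict, by showing that univalent double categories form a univalent bicategory. They conjectured that univalent double categories that are weak in both directions form a univalent tricategory.

We construct this tricategory and prove the conjecture, more generally for all univalent double bicategories in the sense of Verity. A variant for lax functors contains the bicategorical theorem as a special case. We then treat double bicategories that need not be univalent. Each of them has a Rezk completion, and we prove its universal property.

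## 1 Introduction

In a pseudo double category, horizontal composition is associative up to isomorphism and vertical composition is associative on the nose. In univalent foundations this asymmetry excludes basic examples. Functors between univalent categories do not form a set, so univalent categories, functors, and profunctors do not form a pseudo double category. They do form a *double bicategory* [6], in which both directions are weak.

The main theorem of [1] says that the bicategory of univalent pseudo double categories is univalent. That paper closes with the conjecture that the tricategory of univalent weak double categories is univalent [1, Conjecture 8.6]. We follow its sequel [2] in taking a weak double category to be a double bicategory whose 2-cells are the squares with identity sides.

The conjecture does not specify the higher cells of the tricategory, and the choice matters. With vertical transformations, as used in [1], the statement is false (Example 5.13). We use *companion transformations*, which consist of a horizontal and a vertical transformation bound together by squares.

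**Theorem A** (Theorem 5.10). *Univalent double bicategories, functors, companion transformations, and modifications form a univalent tricategory. So does the full subtricategory of univalent weak double categories.*

Vertical transformations do work under a one-sided univalence condition, and then lax functors can be allowed. The main theorem of [1] is the case of the next result in which the vertical hom-categories are discrete.

**Theorem B** (Theorem 5.11). *Vertically univalent double bicategories, lax functors, vertical transformations, and modifications form a univalent tricategory.*

Our third result needs no hypothesis on the double bicategory.

**Theorem C** (Theorems 6.6 and 7.4, Corollary 7.5). *Every double bicategory $D$ has a weak equivalence $D\to RD$ to a univalent one, and $RD$ is a weak double category if $D$ is. A double bicategory $E$ is univalent if and only if every weak equivalence $C\to D$ induces an isomorphism of double bicategories $\mathsf{Hom}(D,E)\to\mathsf{Hom}(C,E)$.*

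The completion is built in layers. After completing the hom-categories, we complete the horizontal and vertical bicategories separately. The objects of $D$ then form a family of groupoids indexed by the two completions. These groupoids act on the corners of squares, and it remains to complete each of them as a 1-category.

### 1.1 Foundations

We work in Martin-Löf type theory with cumulative univalent universes and propositional truncation [20], without choice. As in [4, 5], completions may lie in a larger universe than their input. Morphisms of categories and 2-cells of bicategories form sets. We compose 1-cells in diagrammatic order and write $G\circ F$ for composites of functors.

A category is *univalent* if identifications of objects correspond to isomorphisms. A bicategory is *locally univalent* if its hom-categories are univalent. It is *univalent* if, in addition, identifications of objects correspond to equivalences. Being an equivalence is always meant as a proposition. Under local univalence, it is equivalent to carrying the structure of an adjoint equivalence [5].

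A family of maps $(a=b)\to Z(b)$ consists of equivalences if and only if $\sum_b Z(b)$ is contractible. To *contract* some components of an iterated sum means to observe that they range over a contractible type and to replace them by its center.

### 1.2 Related Work

Univalent double bicategories are defined in [3, Example 9.3] and in [2], where many examples are given. Their equivalences are Campbell's gregarious equivalences [8]; see also [9]. For a relational presentation of double bicategories, [3] proves that identifications correspond to gregarious equivalences. We need the algebraic form of this fact and reprove it within Theorem 5.10. It does not address transformations between functors, or completions. Fairbanks and Shulman [7] compare the weak double categories used here with other definitions.

The calculus of companions in Section 3 is known for strict double categories [8, 12, 13]. Cylinders and one-directional transformations go back to Verity [6]. Our $\mathsf{Hom}(D,E)$ and Lemma 7.3 are weak versions of Böhm's hom double category and its symmetry [10]. Femić [11] studies a tricategory of strict double categories whose 2-cells involve both a horizontal and a vertical transformation.

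Rezk completions are known for categories [4], monoidal categories [16], enriched categories [17], and elementary topoi [18]. Section 6.1 follows the method of [16]. A weak biequivalence from a locally univalent bicategory to a univalent one is constructed in [5], and we prove the universal property that we need for it in Proposition 7.1. To our knowledge, Theorems A, B, and C are new.

### 1.3 Computer Formalization

Unlike the results of [1], the results of this paper have not been checked in a proof assistant.

### 1.4 Synopsis

Sections 2 and 3 introduce double bicategories and companion pairs. Section 4 collects the results that we quote. In Section 5 we construct the tricategories and prove Theorems A and B. We construct the Rezk completion in Section 6 and prove its universal property in Section 7.

## 2 Double Bicategories

**Definition 2.1** ([6]). A **double bicategory** $D$ consists of

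1. a type $D_0$ and two bicategories $D^H$ and $D^V$ with $D_0$ as their type of objects;
2. a set $\mathsf{Sq}(h,k;v,w)$ of **squares** for every boundary with horizontal top $h$ and bottom $k$ and vertical left side $v$ and right side $w$, depending functorially on the four edges, covariantly on $k,v$ and contravariantly on $h,w$;
3. a **horizontal composite** $\alpha\mid\beta$ and a **vertical composite** $\alpha/\beta$ of adjacent squares, with $\alpha$ on the left and on top respectively;
4. **identity squares** $1^h:\mathsf{Sq}(h,h;1,1)$ and $1_v:\mathsf{Sq}(1,1;v,v)$.

A horizontal 2-cell $\theta:h\Rightarrow k$ acts on the top by $\theta^*$ and on the bottom by $\theta_*$. A vertical 2-cell $\varphi:v\Rightarrow w$ acts on the left by $\varphi_*$ and on the right by $\varphi^*$. The *naturality laws* require both compositions to be natural in their outer edges, and
$$\varphi^*\alpha\mid\beta=\alpha\mid\varphi_*\beta,\quad \theta_*\alpha/\beta=\alpha/\theta^*\beta,\quad \theta_*1^h=\theta^*1^k,\quad \varphi_*1_v=\varphi^*1_w .$$
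Both compositions are associative and unital modulo the action of associators and unitors. Finally,
$$(\alpha\mid\beta)/(\gamma\mid\delta)=(\alpha/\gamma)\mid(\beta/\delta),\quad 1^h\mid1^k=1^{hk},\quad 1_v/1_w=1_{vw},\quad 1^{1_x}=1_{1_x}.$$
We write $\square$ for the last square.

The opposite variance convention for vertical 2-cells is obtained by reversing the 2-cells of $D^V$.

**Convention 2.2.** We omit associators, unitors, and the constraint cells of pseudofunctors from equations between squares. By the naturality laws, their actions can be moved to the outer boundary of a composite. By coherence for bicategories and pseudofunctors, the way they are inserted does not matter. Each instance of coherence is a finite calculation from the axioms, so it is valid in type theory. We also omit whiskerings of acting 2-cells. Constraints of lax functors are never omitted.

**Definition 2.3** ([2]). We call $D$ **horizontally saturated** if $\theta\mapsto\theta_*1^h$ is a bijection from the 2-cells $h\Rightarrow k$ to $\mathsf{Sq}(h,k;1,1)$, for all $h,k$. Vertical saturation is defined likewise. A **weak double category** is a double bicategory that is saturated in both directions. We call $D$ **locally univalent** if $D^H$ and $D^V$ are.

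**Definition 2.4.** A **lax functor** $F:D\to E$ consists of

- a function on objects;
- over it, a pseudofunctor $F^V$ and a lax functor $F^H$, with constraints $\mu:Fh\cdot Fk\Rightarrow F(hk)$ and $\iota:1\Rightarrow F1$;
- maps on squares, natural in the four edges,

such that
$$F(\alpha/\beta)=F\alpha/F\beta,\quad F1^h=1^{Fh},\quad \mu^*F(\alpha\mid\beta)=\mu_*(F\alpha\mid F\beta),\quad \iota^*F1_v=\iota_*1_{Fv}.$$
It is a **functor** if $\mu$ and $\iota$ are invertible. We write $\mathsf{Fun}(D,E)$ for the type of functors. An **isomorphism** is a functor that is an equivalence on the type of objects and on all types of 1-cells, 2-cells, and squares.

**Lemma 2.5.** *For locally univalent $D$ and $E$, identifications $D=E$ correspond to isomorphisms. The same holds for locally univalent bicategories.*

*Proof.* We contract the type of pairs of $E$ and an isomorphism $F:D\to E$. By the univalence axiom, we contract in turn the objects, 1-cells, 2-cells, and squares of $E$, each together with the corresponding component of $F$. Functoriality of $F$ then says that identities and vertical composites of 2-cells in $E$ are those of $D$.

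For composable $h,k$, their composite in $E$ and the constraint of $F$ range over $\sum_l(l\cong hk)$. This type is contractible by local univalence. We treat identity 1-cells and the vertical direction in the same way.

Now all constraints of $F$ are identities. The functor laws say that each remaining operation of $E$ equals the corresponding operation of $D$, so we contract these too. Only propositions remain, and they hold for the identity of $D$. For bicategories, omit the squares and one direction. ∎

**Lemma 2.6.** *If lax functors $F,G$ satisfy $G\circ F=\mathrm{id}$ and $F\circ G=\mathrm{id}$, then $F$ is an isomorphism.*

*Proof.* The maps induced by $F$ on the total types of cells of each kind, and on the types of their boundaries, have inverses. Hence the fiberwise maps are equivalences. The same holds for $G$.

The constraint $G(\mu^F)\circ\mu^G$ of $G\circ F$ is invertible. So $G(\mu^F)$ is a split epimorphism, and therefore so is $\mu^F$. The constraint $F(\mu^G)\circ\mu^F_{Gh,Gk}$ of $F\circ G$ is invertible, so $\mu^F_{Gh,Gk}$ is a split monomorphism. Every composable pair has the form $(Gh,Gk)$, so $\mu^F$ is invertible. The argument for $\iota^F$ is the same. ∎

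## 3 Companion Pairs

Companion pairs provide the notion of sameness for the objects of a double bicategory.

**Definition 3.1.** A **companion pair** $p:x\to y$ consists of a horizontal 1-cell $p^H$ and a vertical 1-cell $p^V$ from $x$ to $y$, a **unit** $\eta_p:\mathsf{Sq}(1,p^H;1,p^V)$, and a **counit** $\varepsilon_p:\mathsf{Sq}(p^H,1;p^V,1)$, such that
$$\eta_p\mid\varepsilon_p=1^{p^H},\qquad \eta_p/\varepsilon_p=1_{p^V}.$$
It is a **gregarious equivalence** if $p^H$ and $p^V$ are equivalences.

By acting on the unit and counit, we can *transport* a companion pair along invertible 2-cells $p^H\cong k$ and $p^V\cong w$.

**Lemma 3.2.** *For $\eta:\mathsf{Sq}(1,k;1,w)$, consider the maps*
$$\Phi^\eta_t:\mathsf{Sq}(f,g;tw,u)\to\mathsf{Sq}(f,kg;t,u),\qquad \alpha\mapsto(1_t/\eta)\mid\alpha .$$

1. *If $\eta$ is a unit, then all $\Phi^\eta_t$ are bijections. So are the maps $\mathsf{Sq}(k,g;t,u)\to\mathsf{Sq}(1,g;t,wu)$ given by $\alpha\mapsto\eta/\alpha$.*
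2. *If the maps $\Phi_1^\eta$ are bijections, then $\eta$ is the unit of a unique companion pair.*

*Proof.* (1) The inverses are $\beta\mapsto\beta/(\varepsilon\mid1^g)$ and $\beta\mapsto\beta\mid(\varepsilon/1_u)$. For the first, interchange gives
$$((1_t/\eta)\mid\alpha)/(\varepsilon\mid1^g)=(1_t/\eta/\varepsilon)\mid\alpha=\alpha,$$
$$(1_t/\eta)\mid(\beta/(\varepsilon\mid1^g))=\beta/(\eta\mid\varepsilon\mid1^g)=\beta .$$
The second is the transposed calculation.

(2) There is a unique $\varepsilon$ with $\eta\mid\varepsilon=1^k$. Then $\eta\mid(\eta/\varepsilon)=\eta/(\eta\mid\varepsilon)=\eta\mid1_w$, so $\eta/\varepsilon=1_w$. ∎

**Definition 3.3.** The bicategory $\mathsf{Comp}(D)$ has the objects of $D$ as objects and companion pairs as 1-cells. A 2-cell $p\Rightarrow q$ is a pair of 2-cells $\theta:p^H\Rightarrow q^H$ and $\varphi:p^V\Rightarrow q^V$ with $\theta_*\eta_p=\varphi^*\eta_q$. Identities have unit $\square$, and composites have unit
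$$\eta_{pq}=\eta_p\mid(1_{p^V}/\eta_q)=\eta_p/(1^{p^H}\mid\eta_q).$$

The two expressions are the two ways to evaluate one $2\times2$ grid. This square is a unit by Lemma 3.2, because
$$\Phi^{\eta_{pq}}_t=\Phi_t^{\eta_p}\circ\Phi^{\eta_q}_{tp^V}.\tag{1}$$
The 2-cells are closed under composition and whiskering by the naturality laws. The pairs of unitors are 2-cells by the unit laws. The pairs of associators are 2-cells because both bracketings of $\eta_{pqr}$ evaluate the same $3\times3$ grid.

Thus $\mathsf{Comp}(D)$ is a bicategory with a strict, locally faithful projection to $D^H\times D^V$. Functors preserve grids, so a functor $F$ induces a pseudofunctor $\mathsf{Comp}(F)$ over $F^H\times F^V$.

**Lemma 3.4.** *Let $p$ be a gregarious equivalence, and let $a:p^Hk\cong1$ and $b:p^Vw\cong1$. Then there is a companion pair $q$ on $(k,w)$ such that $(a,b)$ is a 2-cell $pq\cong1$. Consequently, the gregarious equivalences are the equivalences of $\mathsf{Comp}(D)$.*

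*Proof.* The map
$$\mathsf{Sq}(1,k;1,w)\to\mathsf{Sq}(1,p^Hk;1,p^Vw),\qquad\eta\mapsto\eta_p/(1^{p^H}\mid\eta),$$
is a bijection. Indeed, $\eta_p/-$ is a bijection by Lemma 3.2. The map $1^{p^H}\mid-$ is a bijection because, for a pseudoinverse $l$ of $p^H$, the map $1^l\mid-$ inverts it on both sides up to the action of invertible 2-cells.

Let $\eta$ be the preimage of $(a^{-1})_*b^*\square$. The latter square is the unit of a transported identity pair. The calculation (1) uses only interchange, so it shows that all $\Phi^\eta_{tp^V}$ are bijections. Choosing $t$ with $tp^V\cong1$, we find that the maps $\Phi^\eta_1$ are bijections. So $\eta$ is the unit of the required pair $q$.

The pair $q$ is again a gregarious equivalence, so it too has a right inverse. Hence $p$ is an equivalence in $\mathsf{Comp}(D)$. The converse follows by projecting to $D^H$ and $D^V$. ∎

**Definition 3.5** ([2, 8]). A double bicategory is **univalent** if it is locally univalent and the map from $x=y$ to the type of gregarious equivalences $x\to y$ is an equivalence for all $x,y$.

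A functor $W:C\to D$ is a **weak equivalence** if

- for every object $y$ of $D$, there merely exist $x$ and a gregarious equivalence $Wx\to y$;
- it is fully faithful and essentially surjective on horizontal and vertical hom-categories;
- it is bijective on each set of squares.

Weak equivalences are the gregarious equivalences *between* double categories of [8]. They are closed under composition.

**Proposition 3.6.** *A locally univalent $D$ is univalent if and only if the bicategory $\mathsf{Comp}(D)$ is univalent.*

*Proof.* In $\sum_q(p\cong q)$, contract $q^H$ and $q^V$ together with the two invertible 2-cells. What remains is $\eta_q$ with the equation $\eta_p=\eta_q$. So $\mathsf{Comp}(D)$ is locally univalent. The two conditions on objects agree by Lemma 3.4. ∎

Let $p:x\to x'$ and $q:y\to y'$ be companion pairs, and let $\theta:hq^H\Rightarrow p^Hh'$. By Lemma 3.2, there is a unique square $\langle\theta\rangle:\mathsf{Sq}(h,h';p^V,q^V)$, the **mate** of $\theta$, such that
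$$\eta_p\mid\langle\theta\rangle=\theta_*(1^h\mid\eta_q).\tag{2}$$

**Lemma 3.7.**

1. *For $\kappa:kr^H\Rightarrow q^Hk'$, the square $\langle\theta\rangle\mid\langle\kappa\rangle$ is the mate of the pasting $hkr^H\Rightarrow p^Hh'k'$.*
2. *For $\theta':h'q'^H\Rightarrow p'^Hh''$, the square $\langle\theta\rangle/\langle\theta'\rangle$ is the mate of the pasting $h(qq')^H\Rightarrow(pp')^Hh''$.*
3. *Mates are natural in $h$ and $h'$, compatible with transport of $p$ and $q$, and preserved by functors.*

*Proof.* We verify (2). For the first claim,
$$\eta_p\mid\langle\theta\rangle\mid\langle\kappa\rangle=\theta_*(1^h\mid\eta_q\mid\langle\kappa\rangle)=\theta_*\kappa_*(1^{hk}\mid\eta_r).$$
For the second,
$$\begin{aligned}\eta_{pp'}\mid(\langle\theta\rangle/\langle\theta'\rangle)&=(\eta_p\mid\langle\theta\rangle)/(1^{p^H}\mid\eta_{p'}\mid\langle\theta'\rangle)\\&=\theta_*(1^h\mid\eta_q)/\theta'_*(1^{p^Hh'}\mid\eta_{q'})=\theta'_*\theta_*(1^h\mid\eta_{qq'}).\end{aligned}$$
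For the third, apply the relevant action of 2-cells, or the functor, to both sides of (2). ∎

## 4 A Recap on Categories and Bicategories

**Proposition 4.1** ([4]). *Every category $A$ has a fully faithful, essentially surjective functor $i:A\to\hat A$ with $\hat A$ univalent. For any such $i$ and any univalent $K$, restriction $[\hat A,K]\to[A,K]$ is an isomorphism of categories. If $A$ is univalent, then $i$ is an isomorphism.*

Such functors $i$ are surjective on objects, and they are closed under finite products and opposites. We also need a dependent version of the universal property.

**Lemma 4.2.** *Let $T$ be a family of sets over the objects of $\hat A$. Call $t:\prod_aT(ia)$ invariant if, for each $e:a\cong a'$, transport along the path corresponding to $ie$ sends $t(a)$ to $t(a')$. Then restriction identifies $\prod_bT(b)$ with the set of invariant $t$.*

*Proof.* Restrictions are invariant, and restriction is injective because $i$ is surjective. Let $t$ be invariant and fix $b$. Consider the map $\sum_a(ia=b)\to T(b)$ that transports $t(a)$. It takes equal values on any two arguments, since every path $ia=ia'$ comes from an isomorphism. Such a map into a set factors through the propositional truncation of its domain [19]. That truncation is inhabited, and this defines the extension. ∎

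**Proposition 4.3** ([5]).

1. *The bicategory $\mathsf{Cat}$ of univalent categories is univalent. Opposites and full subbicategories of univalent bicategories are univalent.*
2. *If $K$ is univalent, then so is the bicategory $[B,K]$ of pseudofunctors. In particular, a pseudonatural transformation whose components are equivalences yields an identification of pseudofunctors.*
3. *The bicategorical Yoneda lemma holds for locally univalent $B$. The Yoneda embedding gives a pseudofunctor from $B$ to a univalent bicategory that is surjective on objects and an equivalence on hom-categories.*

Finally, bicategories, pseudofunctors, pseudonatural transformations, and modifications form a tricategory $\mathsf{Bicat}$ [14, Chapter 11]. We use four features of its construction.

- **(B1)** The composite of two transformations along a bicategory is a composite of two whiskerings.
- **(B2)** The constraint 2-cells are transformations with identity components, whose naturality cells are made of unitors.
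- **(B3)** Each 3-cell in the structure, whether a composite of modifications or a constraint, has components given by a fixed formula in the data of its arguments.
- **(B4)** All axioms are equations between 3-cells.

The axioms are verified componentwise by finite calculations with 2-cells, so the construction is valid in type theory.

## 5 The Tricategory of Double Bicategories

We obtain our tricategories by lifting the structure of $\mathsf{Bicat}$ twice. At each stage, a 3-cell is a 3-cell of the previous stage that has a certain property, so the axioms are inherited.

### 5.1 Vertical Transformations

The bicategory $\mathsf{Cyl}(D)$ has the horizontal 1-cells of $D$ as objects. A 1-cell $h\to k$ is a triple $(v,w,\alpha)$ with $\alpha:\mathsf{Sq}(h,k;v,w)$. A 2-cell $(v,w,\alpha)\Rightarrow(v',w',\alpha')$ is a pair $\varphi:v\Rightarrow v'$, $\psi:w\Rightarrow w'$ with $\varphi_*\alpha=\psi^*\alpha'$. Composition is vertical composition of squares.

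The projection to $D^V\times D^V$ is strict and locally faithful. A lax functor $F$ induces a pseudofunctor $\mathsf{Cyl}(F)$ over $F^V\times F^V$.

**Definition 5.1.** Let $F,G:D\to E$ be lax functors. A **vertical transformation** $\sigma:F\to G$ consists of a pseudonatural transformation $F^V\to G^V$, with cells $\sigma_v:Fv\cdot\sigma_y\cong\sigma_x\cdot Gv$, and of squares $\sigma_h:\mathsf{Sq}(Fh,Gh;\sigma_x,\sigma_y)$. We require the following.

- **(V1)** For $\alpha:\mathsf{Sq}(h,k;v,w)$, the pair $(\sigma_v,\sigma_w)$ is a 2-cell $F\alpha/\sigma_k\Rightarrow\sigma_h/G\alpha$ of $\mathsf{Cyl}(E)$.
- **(V2)** We have $(\mu^F)^*\sigma_{hk}=\mu^G_*(\sigma_h\mid\sigma_k)$ and $(\iota^F)^*\sigma_{1_x}=\iota^G_*1_{\sigma_x}$. For $\theta:h\Rightarrow h'$, we have $(F\theta)^*\sigma_{h'}=(G\theta)_*\sigma_h$.

A **modification** $m:\sigma\Rrightarrow\sigma'$ is a modification of the underlying transformations such that each $(m_x,m_y)$ is a 2-cell $\sigma_h\Rightarrow\sigma'_h$ of $\mathsf{Cyl}(E)$.

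**Proposition 5.2.** *Double bicategories, lax functors, vertical transformations, and modifications form a tricategory $\mathsf{Dbl}^V$.*

*Proof.* Condition (V1) says that the $\sigma_h$ are the components of a pseudonatural transformation $\mathsf{Cyl}(\sigma):\mathsf{Cyl}(F)\to\mathsf{Cyl}(G)$ over $\sigma\times\sigma$. The condition on $m$ says that $m\times m$ lifts to a modification between such transformations.

We define identities, composites, and whiskerings of transformations by performing them on both $\sigma$ and $\mathsf{Cyl}(\sigma)$. The resulting squares are $1^{Fh}$, $\sigma_h/\sigma'_h$, $K\sigma_h$, and $\sigma_{Jh}$. We check the first equation of (V2). For identities it is the naturality of $1^{(-)}$. For $\sigma':G\to G'$ and lax functors $K$ and $J$, we have
$$(\mu^F)^*(\sigma_{hk}/\sigma'_{hk})=(\sigma_h\mid\sigma_k)/(\mu^G)^*\sigma'_{hk}=\mu^{G'}_*\big((\sigma_h/\sigma'_h)\mid(\sigma_k/\sigma'_k)\big),$$
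$$(\mu^K)^*(K\mu^F)^*K\sigma_{hk}=(K\mu^G)_*(\mu^K)^*K(\sigma_h\mid\sigma_k)=(K\mu^G)_*\mu^K_*(K\sigma_h\mid K\sigma_k),$$
$$(\mu^F)^*(F\mu^J)^*\sigma_{J(hk)}=(G\mu^J)_*(\mu^F)^*\sigma_{Jh\cdot Jk}=(G\mu^J)_*\mu^G_*(\sigma_{Jh}\mid\sigma_{Jk}).$$
The second equation follows by the same calculations with $\iota$ in place of $\mu$. The third is the instance $\alpha=\theta_*1^h$ of (V1).

By (B1) and (B2), this provides all the 2-cells of the tricategory structure. Each 3-cell of the structure is given on vertical bicategories by a formula as in (B3). Evaluate the same formula on the cylinder bicategories and on the lifts of its arguments. The projections are strict, so the result lifts the given modification, which is therefore a modification in the sense of Definition 5.1. The same applies to the inverses of constraints. The axioms follow from (B4). ∎

Exchanging the two directions, we obtain **horizontal transformations** between functors, with 2-cells $\sigma_h:Fh\cdot\sigma_y\cong\sigma_x\cdot Gh$ and squares $\sigma_v:\mathsf{Sq}(\sigma_x,\sigma_y;Fv,Gv)$. They are the 2-cells of a tricategory $\mathsf{Dbl}^H$ whose 1-cells are functors.

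### 5.2 Companion Transformations

**Definition 5.3.** The double bicategory $\mathsf{Hom}(D,E)$ has functors $D\to E$ as objects. Its two bicategories consist of the horizontal and the vertical transformations, with their modifications. A square $\Theta:\mathsf{Sq}(\sigma,\kappa;\tau,\rho)$ is a family $\Theta_x:\mathsf{Sq}(\sigma_x,\kappa_x;\tau_x,\rho_x)$ such that, for horizontal $h:x\to y$ and vertical $v:x\to y$,
$$(\kappa_h)_*(\tau_h\mid\Theta_y)=(\sigma_h)^*(\Theta_x\mid\rho_h),\tag{S1}$$
$$(\tau_v)_*(\sigma_v/\Theta_y)=(\rho_v)^*(\Theta_x/\kappa_v).\tag{S2}$$
All operations on squares are pointwise.

The operations preserve these conditions.

- For $\Theta\mid\Theta'$, condition (S1) follows by applying (S1) twice to $\tau_h\mid\Theta_y\mid\Theta'_y$.
- For $\Theta\mid\Theta'$, condition (S2) follows by applying (S2) to both columns of $(\sigma_v/\Theta_y)\mid(\sigma'_v/\Theta'_y)$. The two actions of $\rho_v$ on the shared edge cancel.
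- For $1^\sigma$, condition (S1) is the naturality of identity squares with respect to $\sigma_h$, and (S2) is the unit law.
- For the action of a vertical modification $m$, condition (S1) follows from the cylinder condition on $m$, and (S2) from the ordinary modification axiom.

The other cases are transposes of these. The laws of a double bicategory hold pointwise.

**Definition 5.4.** A **companion transformation** is a companion pair in $\mathsf{Hom}(D,E)$. A **modification** between companion transformations is a 2-cell of $\mathsf{Comp}(\mathsf{Hom}(D,E))$.

Neither direction is privileged in this definition. The components $\sigma_x$ of a companion transformation are companion pairs in $E$.

**Lemma 5.5.** *A companion transformation $\sigma:F\to G$ induces a pseudonatural transformation $\mathsf{Comp}(F)\to\mathsf{Comp}(G)$ over $\sigma^H\times\sigma^V$, with components $\sigma_x$.*

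*Proof.* Let $q:x\to y$ be a companion pair, and put $\theta=\sigma^H_{q^H}$ and $\varphi=\sigma^V_{q^V}$. By local faithfulness, it suffices to show that $(\theta,\varphi)$ is a 2-cell $Fq\cdot\sigma_y\Rightarrow\sigma_x\cdot Gq$. We compute
$$\begin{aligned}\theta_*\eta_{Fq\cdot\sigma_y}&=F\eta_q/\theta_*(1^{Fq^H}\mid\eta_{\sigma_y})\\&=F\eta_q/(\eta_{\sigma_x}\mid\sigma^V_{q^H})&&\text{by (S1) for }\eta_\sigma\\&=\eta_{\sigma_x}\mid(F\eta_q/\sigma^V_{q^H})&&\text{by interchange}\\&=\eta_{\sigma_x}\mid\varphi^*(1_{\sigma^V_x}/G\eta_q)&&\text{by (V1) and (V2)}.\end{aligned}$$
The last square is $\varphi^*\eta_{\sigma_x\cdot Gq}$. ∎

**Proposition 5.6.** *Double bicategories form a tricategory $\mathsf{Dbl}$ with hom-bicategories $\mathsf{Comp}(\mathsf{Hom}(D,E))$.*

*Proof.* We lift the structure of $\mathsf{Dbl}^H\times\mathsf{Dbl}^V$. Conditions (S1) and (S2) and the companion equations are preserved by precomposition with a functor and by application of a functor. So companion transformations can be whiskered on both sides, and they compose as in (B1). The constraint 2-cells of (B2) become companion transformations with unit and counit $\square$. The assignment of Lemma 5.5 preserves all these operations, as one sees on components.

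A pair of modifications $(m^H,m^V)$ is a 3-cell exactly when each $(m^H_x,m^V_x)$ is a 2-cell of $\mathsf{Comp}(E)$. Suppose that both are given by the same formula from (B3). Evaluating that formula on the bicategories $\mathsf{Comp}(-)$, using Lemma 5.5, gives the required 2-cells. The axioms are again inherited. ∎

### 5.3 Univalence

**Definition 5.7.** A 1-cell $F$ of a tricategory is a **biequivalence** if there merely exists $G$ such that $G\circ F$ and $F\circ G$ are equivalent to identities. A tricategory is **univalent** if its hom-bicategories are univalent and the map from $D=E$ to the type of biequivalences $D\to E$ is an equivalence for all objects $D,E$.

**Remark 5.8.** The truncation in this definition loses nothing. In a univalent tricategory, composition with a biequivalence $F$ is an isomorphism of hom-bicategories. Consider a biadjoint biequivalence structure on $F$ in the sense of [15]. The inverse together with the counit ranges over a contractible type. So does the unit together with one triangulator. The other triangulator is determined by a swallowtail axiom. Hence these structures form a proposition, which is inhabited because it is inhabited for identities. So identifications also correspond to biadjoint biequivalences.

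**Proposition 5.9.** *If $E$ is univalent, then $\mathsf{Hom}(D,E)$ is univalent for every $D$.*

*Proof.* Fix a vertical transformation $\sigma$, and consider pairs of a transformation $\sigma'$ and an invertible modification $m:\sigma\Rrightarrow\sigma'$. By local univalence of $E$, we contract all $(\sigma'_x,m_x)$. The two conditions on $m$ then read $\sigma'_v=\sigma_v$ and $\sigma'_h=\sigma_h$. So the type of such pairs is contractible. The horizontal case is the same. Thus $\mathsf{Hom}(D,E)$ is locally univalent.

Now fix $F$. Let $Z$ be the type of pairs of a functor $G$ and a companion transformation $\sigma:F\to G$ whose components are gregarious equivalences. We contract $Z$ in five steps.

1. By univalence of $E$, contract each $(Gx,\sigma_x)$ to $Fx$ and the identity pair.
2. By local univalence, contract each $(Gh,\sigma^H_h)$ and each $(Gv,\sigma^V_v)$. Now $G$ agrees with $F$ on 1-cells, and these naturality cells are made of unitors.
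3. Conditions (S1) and (S2) for $\eta_\sigma$ now read $\sigma^V_h=1^{Fh}$ and $\sigma^H_v=1_{Fv}$. Contract these squares.
4. Pseudonaturality of $\sigma^H$ and $\sigma^V$ now says that $G$ has the same constraints and the same action on 2-cells as $F$. Contract these.
5. Condition (V1) now reads $G\alpha=F\alpha$. Contract the action on squares.

The remaining components are propositions, and they hold for the identity of $F$. The gregarious equivalences out of $F$ form a subtype of $Z$ that contains its center. So they form a contractible type too. ∎

**Theorem 5.10.** *The full subtricategory of $\mathsf{Dbl}$ on the univalent double bicategories is univalent. So is the one on the univalent weak double categories. For a functor between univalent double bicategories, it is equivalent to be a biequivalence, an isomorphism, or a weak equivalence.*

*Proof.* The hom-bicategories are univalent by Propositions 5.9 and 3.6. Hence a biequivalence $F$ merely has a $G$ with $G\circ F=\mathrm{id}$ and $F\circ G=\mathrm{id}$, and it is an isomorphism by Lemma 2.6. Conversely, an isomorphism comes from an identification by Lemma 2.5, so it is a biequivalence. Both properties are propositions. Lemma 2.5 therefore shows that the tricategory is univalent. Saturation is a proposition, and univalence passes to full subtricategories.

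Isomorphisms are weak equivalences. Conversely, let $F$ be a weak equivalence. By Proposition 4.1 it is an isomorphism on hom-categories, so it preserves and reflects equivalences in both directions. It is bijective on squares, so it preserves and reflects the companion equations. Hence it induces an equivalence from the gregarious equivalences $x\to y$ to the gregarious equivalences $Fx\to Fy$. By path induction, this map corresponds under univalence to the action of $F$ on paths. So $F$ is an embedding on objects. It is also surjective on objects, and hence an equivalence on objects. ∎

### 5.4 Lax Functors

We call $D$ **vertically univalent** if $D^V$ is univalent, $D^H$ is locally univalent, and $D$ is horizontally saturated.

**Theorem 5.11.** *The full subtricategory of $\mathsf{Dbl}^V$ on the vertically univalent double bicategories is univalent.*

*Proof.* Let $E$ be vertically univalent. The first paragraph of the proof of Proposition 5.9 shows that $\mathsf{Dbl}^V(D,E)$ is locally univalent.

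We claim that a square $\theta_*1^h$ is an equivalence in $\mathsf{Cyl}(E)$ if and only if $\theta$ is invertible. If $\theta$ is invertible, then $\theta^{-1}$ provides an inverse. Conversely, let $(v,w,\beta)$ be a pseudoinverse. Each of the two witnessing 2-cells gives isomorphisms $v\cong1$ and $w\cong1$. Transporting $\beta$ along them gives a left and a right inverse with identity sides. By saturation, $\theta$ has a left and a right inverse.

Fix $F$. Consider the type of pairs $(G,\sigma:F\to G)$ such that all $\sigma_x$ are equivalences in $E^V$ and all $\sigma_h$ are equivalences in $\mathsf{Cyl}(E)$. By univalence of $E^V$, contract the $(Gx,\sigma_x)$ and then the $(Gv,\sigma_v)$. By the claim and saturation, $(Gh,\sigma_h)$ now ranges over $\sum_k(Fh\cong k)$. Contract it to $(Fh,1^{Fh})$.

Pseudonaturality now says that the remaining data of $G^V$ are those of $F^V$. By saturation, (V2) says that $\mu^G=\mu^F$, $\iota^G=\iota^F$, and $G\theta=F\theta$. Condition (V1) says that $G\alpha=F\alpha$. So the type is contractible. The equivalences out of $F$ form a subtype containing the center, and thus $\mathsf{Dbl}^V(D,E)$ is univalent.

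The condition on objects follows from Lemmas 2.5 and 2.6, as in Theorem 5.10. ∎

**Remark 5.12.** A univalent double category in the sense of [1] is the same as a vertically univalent double bicategory whose vertical hom-categories are discrete. Its vertical 2-cells are the identifications of vertical morphisms, and its horizontal 2-cells are the squares with identity sides. For these objects, lax functors and vertical transformations are the 1-cells and 2-cells of [1], and modifications are identifications. Hence Theorem 5.11 restricts to [1, Theorem 5.15].

**Example 5.13.** Let $D$ have the booleans as objects. Let its vertical hom-categories be terminal, let $D^H(x,y)$ be the discrete category on $x=y$, and let each boundary have exactly one square. This is a weak double category. It is univalent, since a gregarious equivalence $x\to y$ amounts to a path $x=y$.

Between any two endofunctors of $D$ there is exactly one vertical transformation. So $D$ is biequivalent in $\mathsf{Dbl}^V$ to the terminal double category, although it has two objects. Thus Theorem 5.10 fails if companion transformations are replaced by vertical ones. By transposition, it also fails for horizontal ones.

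## 6 The Rezk Completion

### 6.1 Hom-Categories

**Proposition 6.1.** *Every $D$ has a weak equivalence $i:D\to LD$ that is the identity on objects, with $LD$ locally univalent. For locally univalent $E$, restriction $\mathsf{Fun}(LD,E)\to\mathsf{Fun}(D,E)$ is an equivalence.*

*Proof.* Replace each hom-category by its Rezk completion, and take $i(1_x)$ as identities. By Proposition 4.1, the composition functors extend up to natural isomorphisms $ih\cdot ik\cong i(hk)$. We take these as the constraints of $i$. By the same proposition, there are unique natural associators and unitors for which $i$ satisfies the pseudofunctor axioms. The triangle and pentagon laws are propositions that hold on the image of $i$, so they hold everywhere.

The category of sets is univalent. So the functors $\mathsf{Sq}$ extend, with natural bijections $\mathsf{Sq}(h,k;v,w)\cong\mathsf{Sq}(ih,ik;iv,iw)$. For edges of the form $ih$ and $iv$, we define compositions and identity squares by requiring $i$ to preserve them. Transport of a square along a path of edges is the action of the corresponding isomorphism. Hence the naturality laws of $D$ make these operations invariant, and Lemma 4.2 extends them to all edges.

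Each law is a proposition, so we may assume that its variables come from $D$. The naturality laws then follow from those of $D$. Given these, every other law is the image of the same law in $D$, modulo the constraints of $i$.

For the universal property, fix a function on objects. By Proposition 4.1, restriction is an equivalence on the functors between hom-categories. Given these functors, it is an equivalence on the composition constraints and on the maps on squares, which are natural transformations. The unit constraints are the same data on both sides. Each functor law holds if and only if its restriction does. ∎

### 6.2 Layers and Corners

For a bicategory $B$ and a function $\pi:A\to B_0$, let $\pi^*B$ be the bicategory with objects $A$, hom-categories $B(\pi a,\pi a')$, and the operations of $B$.

**Definition 6.2.** A double bicategory $D$ is **layered** over univalent bicategories $\mathcal H$ and $\mathcal V$ if
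$$D_0=\sum_{X:\mathcal H_0}\sum_{Y:\mathcal V_0}M(X,Y)$$
for a family of types $M$, the projections $\pi_1,\pi_2$ to $\mathcal H_0,\mathcal V_0$ are surjective, and $D^H=\pi_1^*\mathcal H$ and $D^V=\pi_2^*\mathcal V$.

**Lemma 6.3.** *Every locally univalent double bicategory can be identified with a layered one.*

*Proof.* Take $D^H\to\mathcal H$ and $D^V\to\mathcal V$ from Proposition 4.3(3). They are isomorphisms on hom-categories. So Lemma 2.5 identifies $D^H$ and $D^V$ with the reindexings of $\mathcal H$ and $\mathcal V$, over the identity of $D_0$. Let $M(X,Y)$ be the fiber of $D_0\to\mathcal H_0\times\mathcal V_0$, and transport the squares along these identifications. ∎

Let $D$ be layered. For $m,m':M(X,Y)$, the 1-cells $1_X$ and $1_Y$ are a horizontal and a vertical 1-cell from $m$ to $m'$. A **morphism** $m\to m'$ is a companion pair on these two 1-cells. We compose morphisms in $\mathsf{Comp}(D)$ and then transport along the unitors $1\cdot1\cong1$.

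Two companion pairs related by a pair of identity 2-cells are equal. So the category laws follow from the associators and unitors of $\mathsf{Comp}(D)$ and from coherence in $\mathcal H$ and $\mathcal V$. Every morphism has a right inverse by Lemma 3.4. Thus $M(X,Y)$ is a groupoid.

**Lemma 6.4.** *A layered $D$ is univalent if and only if all the groupoids $M(X,Y)$ are univalent.*

*Proof.* It is locally univalent because $\mathcal H$ and $\mathcal V$ are. Consider the type of gregarious equivalences $p$ from a fixed $(X,Y,m)$ to a variable $(X',Y',m')$. By univalence of $\mathcal H$ and $\mathcal V$, contract $(X',p^H)$ and $(Y',p^V)$. What remains is the type of morphisms out of $m$ in $M(X,Y)$. ∎

We now let these groupoids act on squares. From here on, Convention 2.2 also covers the constraint cells of $\mathcal H$ and $\mathcal V$.

A **frame** consists of pairs $(X_j,Y_j)$ for $j=1,\dots,4$, 1-cells $h:X_1\to X_2$ and $k:X_3\to X_4$ of $\mathcal H$, and 1-cells $v:Y_1\to Y_3$ and $w:Y_2\to Y_4$ of $\mathcal V$. A choice of corners $m_j:M(X_j,Y_j)$ turns a frame into a boundary in $D$. We write $S(m_1,\dots,m_4)$ for its set of squares.

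Let $e:m_1\to m_1'$ and $d:m_2\to m_2'$ be morphisms. We write $\langle e,h,d\rangle$ for the mate of the canonical 2-cell $h\cdot1\cong1\cdot h$ with respect to $e$ and $d$. Its top is $h:m_1\to m_2$ and its bottom is $h:m_1'\to m_2'$. By Lemma 3.7 and coherence in $\mathcal H$, it is natural in $h$ and satisfies
$$\langle e,h,d\rangle/\langle e',h,d'\rangle=\langle ee',h,dd'\rangle,\qquad\langle e,h,d\rangle\mid\langle d,h',c\rangle=\langle e,hh',c\rangle.\tag{3}$$
Directly from (2), we get
$$\langle1,h,1\rangle=1^h,\qquad\langle e,1,e\rangle=1_{e^V},\qquad\langle1,1,e\rangle=\eta_e.\tag{4}$$
For a tuple $\mathbf e$ of morphisms $e_j:m_j\to m_j'$ and a square $\alpha:S(m_1,\dots,m_4)$, we define the **corner action** by
$$\mathbf e\bullet\alpha=\langle e_1^{-1},h,e_2^{-1}\rangle/\alpha/\langle e_3,k,e_4\rangle\ :\ S(m_1',\dots,m_4').$$

**Lemma 6.5.** *For each frame, the corner action makes $S$ a functor from $\prod_jM(X_j,Y_j)$ to sets. The actions of 2-cells, both compositions, and both kinds of identity square are equivariant. Moreover,*
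$$(1,1,1,e)\bullet\square=\eta_e.\tag{5}$$

*Proof.* Functoriality follows from the first equations of (3) and (4). Horizontal 2-cells act equivariantly because $\langle e,h,d\rangle$ is natural in $h$. Vertical 2-cells do so because vertical composition is natural in its sides.

In a vertical composite of two transformed squares, the two middle factors cancel by (3) and (4). The same cancellation gives $(e,d,e,d)\bullet1^h=1^h$. For a horizontal composite, apply interchange and then the second equation of (3) to the top and bottom rows. The second equation of (4) gives $(e,e,d,d)\bullet1_v=1_{1\cdot v\cdot1}=1_v$. Finally, (5) follows from the third equation of (4). ∎

### 6.3 Objects

**Theorem 6.6.** *Every double bicategory $D$ has a weak equivalence $r_D:D\to RD$, surjective on objects, with $RD$ univalent. If $D$ is a weak double category, then so is $RD$.*

*Proof.* By Proposition 6.1 and Lemma 6.3, it suffices to complete a layered $D$. Let $i:M(X,Y)\to\hat M(X,Y)$ be the Rezk completions. They are again groupoids. Put
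$$\hat D_0=\sum_{X,Y}\hat M(X,Y),\qquad\hat D^H=\pi_1^*\mathcal H,\qquad\hat D^V=\pi_2^*\mathcal V.$$
For each frame, Proposition 4.1 extends $S$ to a functor $\hat S$ on $\prod_j\hat M(X_j,Y_j)$. This defines the squares of $\hat D$. We identify $\hat S(im_1,\dots,im_4)$ with $S(m_1,\dots,m_4)$. Transport along the paths corresponding to $i\mathbf e$ is then the corner action of $\mathbf e$.

Once the data in $\mathcal H$ and $\mathcal V$ are fixed, each operation on squares is a section of a family of sets over a finite product of the groupoids $M(X,Y)$. It is invariant by Lemma 6.5, so it extends by Lemma 4.2. The laws hold for corners in the image of $i$, and hence for all corners.

We obtain a layered double bicategory $\hat D$ and a strict functor $j:D\to\hat D$. It is surjective on objects, the identity on hom-categories, and bijective on squares. In particular, it is a weak equivalence.

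Let $M'(X,Y)$ be the groupoid of companion pairs associated with the layered double bicategory $\hat D$. It has the same objects as $\hat M(X,Y)$. By Lemma 6.4, we must show that the map
$$(n=n')\to M'(X,Y)(n,n')$$
is an equivalence. By path induction, this map sends $\gamma$ to the pair whose unit is the transport of $\square$ along $\gamma$ in the fourth corner.

The goal is a proposition, so we may assume that $n=im$ and $n'=im'$. Paths $im=im'$ correspond to morphisms $e:m\to m'$. By (5), the path corresponding to $e$ is sent to the pair with unit $j\eta_e$. So our map is the action of $j$ on companion pairs with 1-cells $1_X$ and $1_Y$. This is a bijection, because $j$ is bijective on squares and preserves all operations.

For general $D$, we put $RD=\widehat{LD}$ and $r_D=j\circ i$, with $i$ as in Proposition 6.1. Saturation is a proposition about pairs of parallel 1-cells, and every such pair in $RD$ merely comes from $D$. Since $r_D$ is bijective on 2-cells and squares, saturation is preserved. ∎

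**Example 6.7.** A commutative monoid $A$ defines a double bicategory with terminal $D^H$ and $D^V$ and with $A$ as its set of squares. Both of its bicategories are univalent. Its companion pairs, however, are the invertible elements of $A$. So the objects of its completion form the classifying type of the group $A^\times$.

## 7 The Universal Property

We begin with bicategories. We write $\mathsf{Ps}(B,K)$ for the type of pseudofunctors.

**Proposition 7.1.** *Let $C$ and $K$ be univalent bicategories, and let $\pi:A\to C_0$ be surjective. Then restriction $\mathsf{Ps}(C,K)\to\mathsf{Ps}(\pi^*C,K)$ is an equivalence.*

*Proof.* The inverse is given by the usual formula for a left Kan extension. Put $B=\pi^*C$ and $\mathcal P=[B^{op},\mathsf{Cat}]$, for a sufficiently large $\mathsf{Cat}$. Let $z:K\to[K,\mathsf{Cat}]^{op}$ be the Yoneda embedding.

The pseudofunctor $z$ is a local equivalence between univalent bicategories. It is therefore an embedding on objects, and an isomorphism onto its full image. So composition with $z$ identifies pseudofunctors into $K$ with pseudofunctors whose values are merely representable.

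For $F:B\to K$, define a pseudofunctor $N_F:C\to[K,\mathsf{Cat}]^{op}$ by
$$N_F(c)(k)=\mathcal P\big(C(\pi-,c),\,K(F-,k)\big).$$
We have $C(\pi-,\pi a)=B(-,a)$. By the Yoneda lemma, evaluation at the identity is an equivalence $N_F(\pi a)(k)\simeq K(Fa,k)$, pseudonatural in $a$ and $k$. Hence $N_F\circ\pi=z\circ F$ by Proposition 4.3(2). Since $\pi$ is surjective, all values of $N_F$ are merely representable. So $N_F=z\circ\tilde F$ for a unique $\tilde F:C\to K$, and $\tilde F\circ\pi=F$.

Conversely, let $G:C\to K$. Consider the functors
$$K(Gc,k)\to N_{G\circ\pi}(c)(k),\qquad s\mapsto(f\mapsto Gf\cdot s).$$
They are pseudonatural in $c$ and $k$, through associators and the constraints of $G$. For $c=\pi a$, composing with evaluation at the identity gives $s\mapsto G1\cdot s$, which is an equivalence. By surjectivity, they are equivalences for all $c$. Thus $z\circ G=N_{G\circ\pi}$, and so $G=\widetilde{G\circ\pi}$. ∎

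**Proposition 7.2.** *For univalent $E$, restriction $\mathsf{Fun}(RD,E)\to\mathsf{Fun}(D,E)$ is an equivalence.*

*Proof.* By Proposition 6.1, it suffices to treat $j:D\to\hat D$ for layered $D$. By Lemmas 6.3 and 6.4, we may take $E$ to be layered over $\mathcal H'$ and $\mathcal V'$, with univalent groupoids $N(X',Y')$.

A functor $D\to E$ consists of pseudofunctors $D^H\to\mathcal H'$ and $D^V\to\mathcal V'$ and of further data, which we call a *lift*. The same holds for $\hat D$. By Proposition 7.1, the pairs of pseudofunctors correspond in both cases, compatibly with restriction, to pairs $P:\mathcal H\to\mathcal H'$ and $Q:\mathcal V\to\mathcal V'$. So we fix $P$ and $Q$ and compare lifts.

A lift on $D$ is a pair $(f,F)$. Here $f$ is a family of functions $M(X,Y)\to N(PX,QY)$ on objects, and $F$ is an action on squares that satisfies the functor laws.

Such a lift acts on morphisms: apply the functor to the companion pair $e$, and transport along $P1\cong1$ and $Q1\cong1$. We call the result $F_\sharp e$. Since functors induce pseudofunctors on $\mathsf{Comp}$, coherence for $P$ and $Q$ shows that $(f,F_\sharp)$ is a family of functors. Functors preserve mates and vertical composites, so
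$$F(\mathbf e\bullet\alpha)=F_\sharp\mathbf e\bullet F\alpha.\tag{6}$$
Moreover, $F_\sharp$ is the only functor structure $f_1$ on $f$ for which $F$ is equivariant. Indeed, equivariance and (5) give
$$\eta_{f_1e}=(1,1,1,f_1e)\bullet F\square=F\big((1,1,1,e)\bullet\square\big)=F\eta_e=\eta_{F_\sharp e}.$$

Now consider a lift $(\hat f,\hat F)$ on $\hat D$. Since $\hat M(X,Y)$ is a univalent groupoid, a function on its objects is the same as a functor. By Proposition 4.1, $\hat f$ is therefore the same as a family of functors $(f,f_1):M(X,Y)\to N(PX,QY)$.

In $E$, transport of squares along paths of corners is the corner action, by path induction. So by Lemma 4.2, $\hat F$ is the same as an action $F$ on the squares of $D$ that is equivariant for $f_1$. By surjectivity of $j$, the functor laws hold for $\hat F$ if and only if they hold for $F$.

Hence a lift on $\hat D$ is the same as its restriction $(f,F)$ together with a functor structure $f_1$ and a proof of $f_1=F_\sharp$. We contract the last two components. ∎

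To pass from types of functors to the whole of $\mathsf{Hom}$, we exchange variables.

**Lemma 7.3.** *There is an equivalence $\mathsf{Fun}(I,\mathsf{Hom}(D,E))\simeq\mathsf{Fun}(D,\mathsf{Hom}(I,E))$ that commutes with restriction along functors $C\to D$.*

*Proof.* The operations of $\mathsf{Hom}(D,E)$ are pointwise. So a functor $P:I\to\mathsf{Hom}(D,E)$ unfolds into the following data.

1. Objects $P(a,x)$ of $E$, with functor structures on all $P(a,-)$ and all $P(-,x)$.
2. For 1-cells $s$ of $I$ and $t$ of $D$, a cell $P(s,t)$. It is an invertible 2-cell if $s$ and $t$ have the same direction, and a square otherwise.
3. For each $s$, the axioms saying that $P(s,-)$ is a transformation.
4. For each $t$, the conditions at $t$ saying that the constraints of $P$ and the images of 2-cells are modifications, and that the images of squares satisfy (S1) or (S2).

Invert the 2-cells in item 2. Then item 4 says exactly that each $P(-,t)$ is a transformation. For vertical $t$, the conditions match as follows.

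- The ordinary modification axiom, for the vertical constraints and 2-cells, becomes pseudonaturality.
- The cylinder condition, for the horizontal constraints and 2-cells, becomes (V2).
- Condition (S2) becomes (V1).

The case of horizontal $t$ is the transpose. So the description is symmetric in $I$ and $D$. On both sides, restriction along $W:C\to D$ substitutes $W$ in the second variable of $P$. ∎

**Theorem 7.4.** *Let $W:C\to D$ be a weak equivalence and let $E$ be univalent. Then restriction $W^*:\mathsf{Hom}(D,E)\to\mathsf{Hom}(C,E)$ is an isomorphism. In particular, $\mathsf{Dbl}(D,E)\to\mathsf{Dbl}(C,E)$ is an isomorphism of bicategories.*

*Proof.* By Proposition 7.2, there is a functor $\bar W:RC\to RD$ with $\bar W\circ r_C=r_D\circ W$. Every object, 1-cell, and boundary of $RC$ merely comes from $C$. Since $r_C$ and $\bar W\circ r_C$ are weak equivalences, it follows that $\bar W$ is one. So $\bar W$ is an isomorphism by Theorem 5.10. Applying Proposition 7.2 to $r_C$ and $r_D$, we conclude that $\mathsf{Fun}(D,E')\to\mathsf{Fun}(C,E')$ is an equivalence for every univalent $E'$.

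By Proposition 5.9, we may take $E'=\mathsf{Hom}(I,E)$ for any $I$. By Lemma 7.3, composition with $W^*$ is then an equivalence
$$\mathsf{Fun}(I,\mathsf{Hom}(D,E))\to\mathsf{Fun}(I,\mathsf{Hom}(C,E)).$$
Taking $I=\mathsf{Hom}(C,E)$ gives a functor $U$ with $W^*\circ U=\mathrm{id}$. Taking $I=\mathsf{Hom}(D,E)$, the equation $W^*\circ U\circ W^*=W^*$ gives $U\circ W^*=\mathrm{id}$. Now apply Lemma 2.6. ∎

The hypothesis on $E$ cannot be weakened.

**Corollary 7.5.** *A double bicategory $E$ is univalent if and only if $\mathsf{Fun}(-,E)$ sends all weak equivalences to equivalences.*

*Proof.* One direction is Theorem 7.4. For the other, the hypothesis applied to $r_E$ gives $U:RE\to E$ with $U\circ r_E=\mathrm{id}$. Then $r_E\circ U\circ r_E=r_E$, so $r_E\circ U=\mathrm{id}$ by Proposition 7.2. Thus $r_E$ is an isomorphism, and $E$ is locally univalent. By Lemma 2.5, $E=RE$. ∎

We also obtain a univalence principle for arbitrary double bicategories.

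**Corollary 7.6.** *For all double bicategories $C$ and $D$, the type $RC=RD$ is equivalent to the type of weak equivalences $C\to RD$. It is inhabited if and only if $C$ and $D$ are connected by a zigzag of weak equivalences.*

*Proof.* By Theorem 5.10, $RC=RD$ is the type of weak equivalences $RC\to RD$. Restriction along $r_C$ is an equivalence on functors. It preserves and reflects weak equivalences, as in the proof of Theorem 7.4. That proof also shows that each weak equivalence induces an identification of completions. Conversely, an identification gives the zigzag $C\to RD\leftarrow D$. ∎

## 8 Conclusion

We have shown that univalent double bicategories, and in particular univalent weak double categories, form a univalent tricategory whose 2-cells are companion transformations. A one-sided version with lax functors recovers the univalent bicategory of [1]. Every double bicategory has a Rezk completion, and the univalent double bicategories are exactly the local objects for the weak equivalences.

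Several directions remain. We have worked with the definition of weak double category from [2], and we have not compared it with the definition by iterated pseudocategories proposed in [1, Definition 8.1]. Our completion raises the universe level, and a construction by higher inductive types should avoid this. Finally, the layers of Section 6 resemble the 2-sided displayed categories of [1], which suggests a route to a formalization in UniMath.
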